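\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large The Sharp Degree Condition for Vertex-Disjoint Cycles\\ with Many Chords}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gould, Horn and Magnant conjectured that minimum degree $ck$ forces $k$ vertex-disjoint cycles, each with as many chords as a hamiltonian cycle of $K_{c+1}$. We show that it forces about twice as many chords. If $c\geq 3$, $k\geq 2$ and $ck$ is large, then every graph of order at least $(2+o(1))ck$ and minimum degree at least $ck$ contains $k$ vertex-disjoint cycles with at least $c(c-2)$ chords each. The degree, the number of chords and the constant $2$ are all best possible. This determines the minimum degree that forces $k\geq2$ vertex-disjoint cycles with $m$ chords, for all but finitely many pairs $(m,k)$. We also obtain the sharp condition on the degree sum of $t$ independent vertices, for every $t$.
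\end{abstract}

\section{Introduction}

Corr\'adi and Hajnal \cite{CH} showed that a graph $G$ of order at least $3k$ with $\delta(G)\geq 2k$ has $k$ vertex-disjoint cycles. A \emph{chord} of a cycle $Z$ is an edge outside $E(Z)$ with both ends on $Z$. Finkel \cite{F} showed that order $4k$ and minimum degree $3k$ give $k$ vertex-disjoint cycles with a chord each. Write $\sigma_t(G)$ for the least degree sum of $t$ independent vertices, with $\sigma_t(G)=\infty$ if there are no such vertices. Elliott, Gould and Hirohata found the sharp degree sum version of Finkel's theorem.

\begin{theorem}[Elliott, Gould, Hirohata \cite{EGH}]\label{egh}
Let $k,t\geq1$. Every graph $G$ with at least $(10t-1)(k-1)+12t+13$ vertices and $\sigma_t(G)\geq 3kt-t+1$ has $k$ vertex-disjoint chorded cycles.
\end{theorem}

The general problem is to find the degree that forces $k$ vertex-disjoint cycles with any prescribed number of chords. For a single cycle this is well understood. Gupta, Kahn and Robertson \cite{GKR} showed that minimum degree $c$ gives a cycle with $(c+1)(c-2)/2$ chords, as in $K_{c+1}$. Ash \cite{A} raised this to $c(c-2)$, as in $K_{c,c}$, for $2$-connected graphs of order at least $2c$. For several cycles, the following was proposed as a common generalization of the Corr\'adi--Hajnal theorem and the Hajnal--Szemer\'edi theorem \cite{HS}.

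\begin{conj}[Gould, Horn, Magnant \cite{GHM}]\label{ghm}
Let $c\geq2$ and $k\geq1$. Every graph of order at least $(c+1)k$ and minimum degree at least $ck$ has $k$ vertex-disjoint cycles with at least $(c+1)(c-2)/2$ chords each.
\end{conj}

The cases confirmed in \cite{GHM} with $k\ge2$ concern graphs that are very large compared with $c$ and $k$. Gould, Hirohata and Horn \cite{GHH} proved the case $c=3$ for order at least $6k$. Chiba and Lichiardopol \cite{CL} observed that minimum degree $(c+1)k-1$ always suffices. Chen, Gould, Hirohata, Ota and Shan \cite{CGHOS} found $k$ vertex-disjoint cycles with $m$ chords, even of equal length, in sufficiently large graphs whose minimum degree exceeds $\lceil 1+\sqrt{m+1}\,\rceil k$ by a term exponential in $m$.

Our main theorem, proved in Section 5, gives the exact number of chords that minimum degree $ck$ forces. It has no additive term, and either of $c$ and $k$ may be small.

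\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $D_0$ with the following property. Let $c\geq3$ and $k\geq2$ be integers with $ck\geq D_0$. If $G$ has order $n\geq(2+\eps)ck$ and $\delta(G)\geq ck$, then $G$ has $k$ vertex-disjoint cycles with at least $c(c-2)$ chords each.
\end{theorem}

With a larger constant in the order, a linear number of vertices may have small degree. This yields the analogue of Theorem \ref{egh}, which we prove in Section 4.

\begin{theorem}\label{sum}
There is an absolute constant $C$ with the following property. Let $c\geq3$ and $k\geq2$ be integers with $ck\geq C$, and let $G$ have order $n$. Then $G$ has $k$ vertex-disjoint cycles with at least $c(c-2)$ chords each if either

\smallskip\noindent
$(i)$ $n\geq Cck$ and at most $n/C$ vertices have degree less than $ck$, or

\smallskip\noindent
$(ii)$ $n\geq Cckt$ and $\sigma_t(G)\geq ckt-t+1$ for some $t\geq1$.
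\end{theorem}

\noindent{\it Remark.}
A cycle of length $2x$ in a complete bipartite graph has $x(x-2)$ chords. Hence $K_{ck,n-ck}$ shows that $c(c-2)$ cannot be increased. The graph $K_{ck-1,n-ck+1}$ has $\delta=ck-1$ and $\sigma_t=ckt-t$, and among any $k$ vertex-disjoint cycles in it, one has at most $(c-1)(c-3)$ chords. So both degree conditions are sharp. Disjoint copies of $K_{c+1}$ show that $k\geq2$ is needed.

To see that order $2ck-1$ does not suffice, let $ck$ be even, and join an independent set of order $ck-1$ completely to a matching on $ck$ vertices. This graph is $ck$-regular. Among any $k$ vertex-disjoint cycles, one has $a$ vertices in the independent set and $b\geq2$ in the matching, where $a+b\leq 2c-1$. It has at most $a(b-1)-\lceil b/2\rceil<c(c-2)$ chords.

\medskip
If $c=\lceil 1+\sqrt{m+1}\,\rceil$, then $(c-1)(c-3)<m\leq c(c-2)$. Thus Theorem \ref{main} and the Remark give the following.

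\begin{cor}
Let $m\geq1$, $k\geq2$ and $c=\lceil 1+\sqrt{m+1}\,\rceil$. For all but finitely many pairs $(m,k)$ and every $n\geq3ck$, the least minimum degree that forces $k$ vertex-disjoint cycles with at least $m$ chords each in a graph of order $n$ is exactly $ck$.
\end{cor}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. Throughout, $c\geq3$ is an integer and $D=ck$. A cycle is \emph{rich} if it has at least $c(c-2)$ chords. For a vertex set $A$, we write $N(A)$ for the union of the neighborhoods of its vertices and $e(A)$ for the number of edges inside $A$. A cycle uses at most $|A|$ edges inside $A$, so
\begin{equation}\label{count}
\text{a cycle through all vertices of $A$ has at least $e(A)-|A|$ chords.}
\end{equation}
On an oriented path $P$, the successor of $x$ is $x^+$, the subpath from $x$ to $y$ is $P[x,y]$, and its reverse is $P^-[y,x]$.

\section{Graphs with Many Vertices Attached to a Small Set}

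In this section we treat graphs that resemble the bipartite examples in the Remark. The aim is the following lemma.

\begin{lem}\label{cover}
Let $G$ have order $n$, and let $X\subseteq B\subseteq V(G)$ with $|X|\leq n/20$ and $|B|\leq n/5$. Suppose that every vertex outside $B$ has degree at least $D$ and has at least $0.9D$ neighbors in $X$. Then $G$ has $k$ disjoint rich cycles.
\end{lem}

We use P\'osa's rotations \cite{P}, which are also behind the results of \cite{A,GKR}.

\medskip\noindent{\bf Definitions.}
Let $P$ be a path from $v_0$ to $y$, and let $z\in V(P)$ be a neighbor of $y$. The \emph{rotation} of $P$ at $z$ is the path $P[v_0,z],P^-[y,z^+]$. It ends in $z^+$, and it equals $P$ if $z^+=y$. Let $\mathcal R(P)$ be the set of paths obtained from $P$ by sequences of rotations, and let $S(P)$ be the set of their last vertices. In particular, if $Q\in\mathcal R(P)$ ends in $y$, then the successor on $Q$ of each neighbor of $y$ on $Q$ lies in $S(P)$.

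\begin{lem}\label{rot}
Let $P$ be a path starting at $v_0$, and let $S=S(P)$. Suppose that $N(S)\subseteq V(P)$ and that every vertex of $S$ has degree at least $2$. Let $z$ be the first vertex of $P$ in $N(S)$. Then every path in $\mathcal R(P)$ begins with $P[v_0,z]$. If $Q\in\mathcal R(P)$ ends in a neighbor $y$ of $z$, then $Q[z,y],z$ is a cycle containing $S\cup N(S)$.
\end{lem}

\begin{proof}
Every rotation is made at a vertex of $N(S)$, so by induction no rotation changes $P[v_0,z]$. Hence no vertex of $S\cup N(S)$ precedes $z$. As $y$ has two neighbors in $Q[z,y]$, this path has at least three vertices.
\end{proof}

\begin{lem}\label{one}
Let $X$ be a nonempty set of vertices of $G$, and let $h\geq2$.

\smallskip\noindent
$(i)$ Let $Y$ be a set of at least $|X|$ vertices outside $X$, each with at least $h$ neighbors in $X$. Then some cycle inside $X\cup Y$ has at least $h(h-2)$ chords.

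\smallskip\noindent
$(ii)$ Let $M$ be a matching of at least $|X|$ edges in $G-X$, each vertex of which has at least $h$ neighbors in $X$. Then some cycle inside $X\cup V(M)$ has at least $2h(h-1)$ chords.
\end{lem}

\begin{proof}
Call the vertices of $Y$ in $(i)$, and the edges of $M$ in $(ii)$, \emph{items}. Take a minimal nonempty family $\mathcal Y$ of items whose neighborhood $X'$ in $X$ satisfies $|X'|\leq|\mathcal Y|$. Since $h\geq2$, we have $|\mathcal Y|\geq2$. By minimality, $|X'|=|\mathcal Y|$ and Hall's condition holds. So $X'$ and the items of $\mathcal Y$ can be partitioned into paths, called \emph{blocks}, each consisting of a vertex of $X'$ followed by an item. From now on we work in the subgraph formed by these items and their edges to $X'$.

Let $P=x_1,Y_1,x_2,Y_2,\ldots,x_p,Y_p$ be a longest path in which vertices $x_i\in X'$ alternate with items $Y_i$, and whose vertex set is a union of blocks. Rotations preserve this form. Let $S=S(P)$. If a vertex of $S$ had a neighbor $x\in X'$ outside $P$, then we could append the block of $x$. Hence $N(S)\subseteq V(P)$. Take $z$, $Q$ and $y$ as in Lemma \ref{rot}, and let $Z$ be the resulting cycle.

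In $(i)$, the set $S\subseteq Y$ has order at least $\deg(y)\geq h$, and each of its vertices sends at least $h-2$ chords to $X'$. This proves $(i)$.

In $(ii)$, the vertex $y$ has a neighbor in $X'$, which precedes the last item of $Q$. Hence $z$ is not in this item, and so $z\in X'$. Each item after $z$ has a \emph{front} vertex and a \emph{back} vertex, in this order on $Q$. The successors on $Q$ of the neighbors of $y$ in $X'$ are at least $h$ front vertices in $S$. The rotation of $Q$ at $z$ reverses everything after $z$, so the same argument for this path gives at least $h$ back vertices in $S$. Thus $|S|\geq2h$. Each vertex of $S$ has its edge of $M$ on $Z$, and therefore sends at least $h-1$ chords to $X'$.
\end{proof}

The next lemma shares $X$ among several cycles. Its first part loses nothing in the degree, and this is why our theorems are exact. The idea is that of the moving knife in fair division \cite{DS}.

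\begin{lem}\label{knife}
Let $X$ be a nonempty set of vertices of $G$, and let $j\geq1$.

\smallskip\noindent
$(i)$ Let $Y$ be a set of at least $|X|$ vertices outside $X$, each with at least $cj$ neighbors in $X$. Then there are $j$ disjoint rich cycles inside $X\cup Y$.

\smallskip\noindent
$(ii)$ Let $M$ be a matching of at least $2|X|$ edges in $G-X$, each vertex of which has at least $0.9cj$ neighbors in $X$. Then there are $j$ disjoint rich cycles inside $X\cup V(M)$.
\end{lem}

\begin{proof}
Let $h=\lfloor 4c/5\rfloor\geq2$. Then $2h(h-1)\geq c(c-2)$. Indeed, $h=c-1$ for $c\leq5$, and for $c\geq6$ the inequality follows from $h\geq4(c-1)/5$.

Define items as before. Put $(r,a)=(1,c)$ in $(i)$ and $(r,a)=(2,c+h)$ in $(ii)$. There are at least $r|X|$ items, and each sends at least $aj$ edges to $X$. We show by induction on $j$ that these two properties suffice.

Call an item \emph{ready} for $T\subseteq X$ if it sends at least $a-r+1$ edges to $T$. Let $T$ be a minimal nonempty set for which at least $r|T|$ items are ready. It exists because $X$ is such a set. Fix $x\in T$. Fewer than $r|T|$ items are ready for $T-x$. Select $r|T|$ items that are ready for $T$, including all those that are ready for $T-x$.

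The set $T$ and the selected items contain a rich cycle. In $(i)$ this is Lemma \ref{one}$(i)$. In $(ii)$, a selected edge sends at least $c+h-1$ edges to $T$. So either one of its ends has at least $c$ neighbors in $T$, or both have at least $h$. One of these alternatives holds for at least $|T|$ selected edges, and the corresponding part of Lemma \ref{one} applies.

Now suppose $j\geq2$. Then every item is ready for $X-x$, so $T\neq X$. An unselected item sends at most $a-r$ edges to $T-x$, and so at most $a$ edges to $T$. Thus at least $r|X-T|$ items remain, each sending at least $a(j-1)$ edges to $X-T$. Induction gives the other $j-1$ cycles.
\end{proof}

\noindent{\bf Proof of Lemma \ref{cover}.}
Let $M$ be a maximal matching in $G-B$. If $|M|\geq n/10$, apply Lemma \ref{knife}$(ii)$. Otherwise $Y=V(G)-B-V(M)$ is an independent set of more than $n/2$ vertices of degree at least $D$. Then Lemma \ref{knife}$(i)$ applies with $V(G)-Y$ in place of $X$. \qed

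\section{Other Lemmas}

We first collect the known results that we need.

\begin{lem}\label{known}
The following statements hold.

\smallskip\noindent
$(i)$ {\rm (P\'osa \cite{P})} If $P$ is a longest path and $S=S(P)$, then $|S\cup N(S)|\leq3|S|$.

\smallskip\noindent
$(ii)$ {\rm (Stiebitz \cite{S})} A graph of minimum degree at least $j(d+1)-1$ has $j$ disjoint subgraphs of minimum degree at least $d$.

\smallskip\noindent
$(iii)$ {\rm (Mader \cite{M})} A graph of average degree at least $4r$ has an $r$-connected subgraph.

\smallskip\noindent
$(iv)$ {\rm (Thomas, Wollan \cite{TW})} In a $10r$-connected graph, any $r$ disjoint pairs of vertices can be joined by $r$ disjoint paths.

\smallskip\noindent
$(v)$ {\rm (Dirac \cite{Di})} In an $(r+1)$-connected graph, any two distinct vertices are joined by a path through any prescribed set of at most $r$ vertices.

\smallskip\noindent
$(vi)$ {\rm (Tutte \cite{T})} If $|N(I)|\geq|I|$ for every independent set $I$ of a graph, then its vertices can be covered by disjoint edges and cycles.

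\smallskip\noindent
$(vii)$ {\rm (K\H{o}v\'ari, S\'os, Tur\'an \cite{KST})} For fixed $r$ and $\zeta>0$, every sufficiently large balanced bipartite graph of density at least $\zeta$ contains $K_{r,r}$.
\end{lem}

The next lemma follows from the degree form of Szemer\'edi's regularity lemma \cite{KS}, with regularity parameter $\zeta$ and density threshold $2\zeta$, by deleting the exceptional class.

\begin{lem}\label{reg}
For every $0<\zeta<1/4$ there is a constant $p_0$ such that every sufficiently large graph $F$ has a subgraph $F^*$ with the following properties.

\smallskip\noindent
$(i)$ $|F^*|\geq(1-\zeta)|F|$ and $\delta(F^*)\geq\delta(F)-4\zeta|F|$.

\smallskip\noindent
$(ii)$ $F^*$ has a partition into at most $p_0$ independent parts of a common order $m$. If two parts are joined by an edge of $F^*$, then the density between any two subsets of order at least $\zeta m$, one from each, is at least $\zeta$.
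\end{lem}

\begin{lem}\label{posa}
Let $H$ be a graph.

\smallskip\noindent
$(i)$ If $\delta(H)\geq d\geq3$, then for some $s\geq d$, the graph $H$ has both a cycle with at least $s(d-2)/2$ chords and a subgraph of order at most $3s$ and average degree at least $d/3$.

\smallskip\noindent
$(ii)$ If $c\geq200$, $k\geq2$ and $\delta(H)\geq0.98D$, then $H$ has $\lceil k/2\rceil$ disjoint rich cycles.
\end{lem}

\begin{proof}
Let $P$ be a longest path, $S=S(P)$ and $s=|S|$. Then $N(S)\subseteq V(P)$ and $s\geq d$. Each vertex of $S$ meets at least $d-2$ chords of the cycle in Lemma \ref{rot}. The set $S\cup N(S)$ spans at least $sd/2$ edges, and it has order at most $3s$ by Lemma \ref{known}$(i)$. This proves $(i)$.

For $(ii)$, let $d=\lceil1.42c\rceil$. Then $d(d-2)/2\geq c(c-2)$ and
\[
\lceil k/2\rceil(d+1)\leq(2k/3)(1.43c)<0.98D.
\]
Apply Lemma \ref{known}$(ii)$, and then $(i)$ in each subgraph.
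\end{proof}

By Lemma \ref{posa}$(i)$, a graph of minimum degree proportional to $c$ has a rich cycle or a small dense subgraph. We now join such subgraphs into rich cycles.

\medskip\noindent{\bf Definition.}
For $0<\eta<1$, an \emph{$\eta$-cluster} is a $\lceil\eta c\rceil$-connected subgraph of order at most $c/\eta$.

\begin{lem}\label{link}
Let $0<\eta<1$ and $L=\lceil64/\eta^4\rceil$, and let $c$ be sufficiently large in terms of $\eta$. Let $Q_1,\ldots,Q_L$ be disjoint $\eta$-clusters in $H$, and let $e_j\in E(Q_j)$. If some cycle of $H$ contains $e_1,\ldots,e_L$, then $H$ has a rich cycle.
\end{lem}

\begin{proof}
Let $Z$ be a shortest cycle containing $e_1,\ldots,e_L$. A vertex outside $Z$ has at most three neighbors on each of the $L$ paths of $Z-\{e_1,\ldots,e_L\}$, since otherwise $Z$ could be shortened. For each $j$ we define a set $A_j\subseteq V(Q_j)$ with $e(A_j)\geq\eta^4c^2/32$.

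If $|V(Z)\cap V(Q_j)|\geq\eta c/4$, let $A_j=V(Z)\cap V(Q_j)$. Then
\[
2e(A_j)\geq\eta^2c^2/4-3Lc/\eta\geq\eta^2c^2/8.
\]

Otherwise, delete from $Q_j$ all vertices of $Z$ except the ends of $e_j$. With $r=\lceil\eta c/2\rceil$, the remaining graph $Q_j'$ is $(r+1)$-connected, so its edge density is at least $\eta^2/2$. By averaging, it has a set $A_j$ of order $r$ with $e(A_j)\geq\binom r2\eta^2/2\geq\eta^4c^2/32$. Using Lemma \ref{known}$(v)$, replace $e_j$ by a path in $Q_j'$ through $A_j$.

These replacements take place in disjoint clusters, so they give a cycle through every $A_j$. By (\ref{count}), it has at least $L(\eta^4c^2/32-c/\eta)\geq c^2$ chords.
\end{proof}

\begin{lem}\label{hit}
For every $0<\gamma<1$ there is an integer $K$ such that the following holds for all $k\geq1$ when $c$ is sufficiently large in terms of $\gamma$. If $H$ is $Kk$-connected and has no $k$ disjoint rich cycles, then there is a set $X$ of at most $KD$ vertices such that $H-X$ has at most $\gamma D|H|$ edges.
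\end{lem}

\begin{proof}
Let $\eta=\gamma/100$, $L=\lceil64/\eta^4\rceil$, $b=\lceil4L/\eta^2\rceil$ and $K=\lceil10Lb/\eta\rceil$.

We first show that every subgraph of $H$ with minimum degree at least $\gamma D$ contains a $2\eta$-cluster. By Lemma \ref{known}$(ii)$, it has $k$ disjoint subgraphs of minimum degree at least $d=\lceil\gamma c/2\rceil$. One of them has no rich cycle. In that subgraph, the number $s$ of Lemma \ref{posa}$(i)$ satisfies $s\leq2c^2/(d-2)\leq8c/\gamma$. So there is a subgraph of order at most $24c/\gamma$ and average degree at least $\gamma c/6$. It contains a $2\eta$-cluster by Lemma \ref{known}$(iii)$.

Take a maximal family of disjoint $2\eta$-clusters. If it has fewer than $Lbk$ members, let $X$ be the union of their vertex sets. Then $|X|\leq KD$, and $H-X$ has no subgraph of minimum degree at least $\gamma D$, so $X$ is as required.

Otherwise we have disjoint $2\eta$-clusters $Q_{ij}$, where $1\leq i\leq bk$ and $1\leq j\leq L$. Choose an edge $e_{ij}$ in each. By Lemma \ref{known}$(iv)$, there are disjoint cycles $Z_1,\ldots,Z_{bk}$ such that $Z_i$ contains $e_{i1},\ldots,e_{iL}$. A cycle may run through the clusters of other cycles, so we keep only some of them.

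Let $W_i=\bigcup_jV(Q_{ij})$, so that $|W_i|\leq Lc/\eta$. Choose a set $I$ of $2k$ indices uniformly at random. For $i\in I$, let $U_i$ be the set of vertices of $W_i$ that lie on a cycle $Z_{i'}$ with $i'\in I-\{i\}$. Given that $i\in I$, each other index is in $I$ with probability at most $2/b$. Since the cycles are disjoint,
\[
\mathbb E\sum_{i\in I}|U_i|\leq2k\cdot\frac2b\cdot\frac{Lc}{\eta}\leq\eta ck.
\]
Thus, for some $I$, at least $k$ indices $i\in I$ satisfy $|U_i|\leq\eta c$. For such an index, each $Q_{ij}-U_i$ is an $\eta$-cluster containing $e_{ij}$. By Lemma \ref{link}, there is a rich cycle inside $V(Z_i)\cup(W_i-U_i)$. These sets are pairwise disjoint, a contradiction.
\end{proof}

The last lemma is a version of the counting in Mader's proof of Lemma \ref{known}$(iii)$.

\begin{lem}\label{pieces}
Let $\kappa\geq1$ be an integer, let $s\geq2\kappa$, and let $G$ have order $n\geq2\kappa$. Then $G$ has a possibly empty family of $\kappa$-connected subgraphs $H_i$, each of order greater than $s$, such that $\sum_i(|H_i|-\kappa)\leq n-\kappa$ and at most $s(n-\kappa)$ edges lie in no $H_i$.
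\end{lem}

\begin{proof}
We use induction on $n$. If $n=2\kappa$, then $G$ has at most $s\kappa$ edges, and the empty family works. Let $n>2\kappa$. If some vertex has degree at most $s$, delete it and use induction. So assume $\delta(G)>s$. If $G$ is $\kappa$-connected, take $G$ itself. Otherwise $G=G_1\cup G_2$, where $s<|G_1|,|G_2|<n$ and $(|G_1|-\kappa)+(|G_2|-\kappa)\leq n-\kappa$. Take the union of the families for $G_1$ and $G_2$.
\end{proof}

\section{Proof of Theorem \ref{sum}}

Call a vertex \emph{low} if its degree is less than $D$. Under $(ii)$, no $t$ low vertices are independent. A maximal independent set of low vertices dominates all low vertices, so there are at most $(t-1)D\leq n/C$ of them. Hence it suffices to prove the theorem under $(i)$.

Let $K$ be given by Lemma \ref{hit} for $\gamma=10^{-4}$, and let $\zeta=10^{-9}/K$. Fix $c_0\geq K/\zeta^2$ so that Lemma \ref{hit} holds for $c\geq c_0$, and then let $C$ be sufficiently large. Suppose that $G$ satisfies $(i)$ and has no $k$ disjoint rich cycles.

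\medskip\noindent{\bf Case 1.} $c\geq c_0$.

Apply Lemma \ref{pieces} with $\kappa=Kk$ and $s=\zeta D$, and call the subgraphs $H_i$ \emph{pieces}. Since $\kappa\leq\zeta s<\zeta|H_i|$,
\begin{equation}\label{total}
\sum_i|H_i|\leq\frac n{1-\zeta}\leq(1+2\zeta)n.
\end{equation}
At most $\zeta Dn$ edges lie in no piece. Let $B_0$ consist of the low vertices and the vertices meeting more than $D/100$ of these edges. Then $|B_0|\leq201\zeta n$.

Call a vertex \emph{normal} if it is outside $B_0$ and lies in exactly one piece. A normal vertex has at least $0.99D$ neighbors in its piece. Let $n_1$ be the number of normal vertices. Every other vertex outside $B_0$ lies in at least two pieces, so (\ref{total}) gives $n_1+2(n-|B_0|-n_1)\leq(1+2\zeta)n$. Hence
\begin{equation}\label{normal}
n_1\geq(1-404\zeta)n\qquad\text{and}\qquad\sum_i|H_i|-n_1\leq406\zeta n.
\end{equation}
Call a piece \emph{small} if its order is less than $40KD$, and \emph{large} otherwise.

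\begin{claim}\label{small}
At most $n/100$ normal vertices lie in small pieces.
\end{claim}

\begin{proof}
Suppose that a piece has a normal vertex and at most $D/100$ vertices that are not normal. Then its normal vertices induce a graph of minimum degree at least $0.98D$, which has $\lceil k/2\rceil$ disjoint rich cycles by Lemma \ref{posa}$(ii)$. Different pieces share no normal vertex, so there is at most one such piece.

By (\ref{normal}), at most $40600\zeta n/D$ pieces have more than $D/100$ vertices that are not normal. So the number in question is at most $40KD(1+40600\zeta n/D)\leq n/100$.
\end{proof}

For each large piece $H_i$, take the set $X_i$ given by Lemma \ref{hit}, and let $X$ be the union of these sets. By (\ref{total}), $|X|\leq\sum_i|H_i|/40\leq n/20$. The graphs $H_i-X_i$ have at most $2\gamma Dn$ edges in total, so at most $n/100$ vertices meet more than $0.09D$ of these edges.

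Let $B$ consist of these vertices, the vertices of $X$, the vertices that are not normal, and those counted in Claim \ref{small}. Then $|B|\leq n/5$. Every vertex outside $B$ has degree at least $D$ and has at least $0.9D$ neighbors in $X$. Lemma \ref{cover} gives a contradiction.

\medskip\noindent{\bf Case 2.} $c<c_0$.

Here $k\geq C/c_0$ is large. Let each vertex that is not low send arcs to exactly $D$ of its neighbors. Let $X$ be the set of vertices that receive at least $20D$ arcs, so $|X|\leq n/20$. Let $Y$ be the set of vertices that send more than $D/10$ arcs to $V(G)-X$. If $|Y|\leq n/20$, then Lemma \ref{cover} applies, with $B$ consisting of $X$, $Y$ and the low vertices. Thus $|Y|>n/20$.

\begin{claim}\label{short}
If $|U|\leq n/16000$, then $G-U$ has a rich cycle of length at most $n/(16000k)$.
\end{claim}

\begin{proof}
At most $Dn/800$ arcs end in $U-X$, so at most $n/40$ vertices send $D/20$ or more arcs there. Hence $G-U$ has a set $Y'$ of at least $n/50$ vertices of degree at least $d=\lceil D/20\rceil$ in $G-U$. Fix $d$ such neighbors for each $y\in Y'$.

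Let $\beta=10^{-5}$ and $p=\beta/k$. Form a set $T$ by choosing each vertex of $G-U$ independently with probability $p$. For $y\in Y'$, let $E_y$ be the event that $y\notin T$, that exactly $c$ of its fixed neighbors are in $T$, and that $T$ has at most $2pn$ other vertices. By independence and Markov's inequality,
\[
\mathbb P(E_y)\geq\frac12\binom dcp^c(1-p)^D\geq\frac12\Big(\frac{kp}{20}\Big)^c\,2^{-c}\geq q,
\qquad\text{where } q=\frac12\Big(\frac\beta{40}\Big)^{c_0}.
\]
So for some $T$, at least $qn/50$ of these events occur. As $C$ and $k$ are large, $|T|\leq2pn+c\leq3pn\leq qn/50$. Apply Lemma \ref{one}$(i)$ to $T$ and exactly $|T|$ vertices $y$ for which $E_y$ occurs. This gives a rich cycle of length at most $6pn\leq n/(16000k)$.
\end{proof}

Applying Claim \ref{short} $k$ times, with $U$ the set of vertices used so far, we obtain $k$ disjoint rich cycles. This contradiction proves Theorem \ref{sum}. \qed

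\section{Proof of Theorem \ref{main}}
\setcounter{claim}{0}

We may assume that $\eps\leq1$ and, by Theorem \ref{sum}$(i)$, that $(2+\eps)D\leq n\leq CD$. Put
\[
\xi=\frac{\eps}{10^4},\quad \zeta=\frac{\xi}{100C^2},\quad \alpha=\frac1{50C},\quad
\theta=\frac{\xi}{20C},\quad \mu=\frac{\alpha\theta^{2/\alpha}}4,\quad
\ell=\Big\lceil\frac2{\alpha\mu}\Big\rceil.
\]
Let $c_1\geq200$ be sufficiently large in terms of these constants, and then let $D_0$ be sufficiently large. Suppose that $G$ has no $k$ disjoint rich cycles.

When $c$ is large, we set aside a reservoir of connecting vertices, as in R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\begin{claim}\label{res}
If $c\geq c_1$, then there is a set $R$ with $|R|\leq\xi D/10$ such that any two vertices are joined by at least $\mu n$ internally disjoint paths, each having at most $2/\alpha$ internal vertices, all in $R$.
\end{claim}

\begin{proof}
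If deleting fewer than $D/50$ vertices disconnects $G$, then Lemma \ref{posa}$(ii)$, applied to two components, gives $k$ disjoint rich cycles. So by Menger's theorem, any two vertices are joined by at least $D/50\geq\alpha n$ internally disjoint paths. At least $\alpha n/2$ of them have at most $2/\alpha$ internal vertices.

Put each vertex in $R$ independently with probability $\theta$. For each pair of vertices, the expected number of these short paths with interior in $R$ is at least $2\mu n$. By Chernoff's inequality and a union bound, some choice gives at least $\mu n$ paths for every pair and has $|R|\leq2\theta n\leq\xi D/10$.
\end{proof}

If $c<c_1$, let $R=\emptyset$.

\begin{claim}\label{paths}
Let $c\geq c_1$. If $U$ is the vertex set of a family of disjoint paths of order $2\ell$ in $G-R$, then $e(U)<(1+\xi)D^2$.
\end{claim}

\begin{proof}
Suppose not, and let $N\leq n/(2\ell)$ be the number of paths. At most $\ell n$ edges have both ends on one path, so at least $(1+0.9\xi)D^2$ edges join different paths. Assign the paths independently and uniformly at random to $k'=k+\lfloor\xi k/10\rfloor$ groups.

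Fix a group, and let $f$ be the number of edges joining different paths in it. Then
\[
\mathbb Ef\geq(1+0.9\xi)D^2/k'^2\geq(1+\xi/2)c^2.
\]
Two paths are joined by at most $4\ell^2$ edges, and disjoint pairs of paths contribute independently. Since $N/k'\leq Cc$,
\[
\operatorname{Var}f\leq16\ell^4\big((N/k')^2+(N/k')^3\big)\leq32\ell^4C^3c^3.
\]
Also, the expected number of vertices in the group is at most $Cc$. Say that the group \emph{fails} if $f<(1+\xi/4)c^2$ or it has more than $\xi c^2/4$ vertices. By the inequalities of Chebyshev and Markov, this has probability at most $\xi/20$, as $c\geq c_1$. So for some assignment at most $\lfloor\xi k'/20\rfloor\leq k'-k$ groups fail.

Take $k$ groups that do not fail. Join the paths of each group into a cycle, choosing the connections one at a time from Claim \ref{res}. All connections together use at most $2N/\alpha\leq\mu n/2$ vertices of $R$, so a connection avoiding the earlier ones is always available. By (\ref{count}), each of the $k$ disjoint cycles has at least $c^2$ chords, a contradiction.
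\end{proof}

Apply Lemma \ref{reg} to $F=G-R$. The graph $F^*$ satisfies
\begin{equation}\label{star}
|F^*|\geq n-\xi D/5\qquad\text{and}\qquad\delta(F^*)\geq(1-\xi/5)D.
\end{equation}
Let $\Gamma$ be the graph whose vertices are the parts, two being adjacent if an edge of $F^*$ joins them. Choose an independent set $I$ of $\Gamma$, possibly empty, that maximizes $|I|-|N(I)|$.

If some $J\subseteq N(I)$ had fewer than $|J|$ neighbors in $I$, then $I-N(J)$ would be a better choice. So by Hall's theorem, $N(I)$ can be matched into $I$. If an independent set $I'$ of $\Gamma'=\Gamma-I-N(I)$ had fewer than $|I'|$ neighbors in $\Gamma'$, then $I\cup I'$ would be a better choice. So by Lemma \ref{known}$(vi)$, $\Gamma'$ is covered by disjoint edges and cycles.

Let $Y$, $A$ and $T$ be the unions of the parts in $I$, $N(I)$ and $\Gamma'$, respectively. Let $Y_0\subseteq Y$ be the union of the parts matched to $N(I)$, and let $W=A\cup Y_0\cup T$. Then $|Y_0|=|A|$. In $F^*$, all neighbors of $Y$ are in $A$, and all neighbors of $T$ are in $A\cup T$. Hence
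\begin{equation}\label{eW}
e(W)\geq\delta(F^*)\big(|Y_0|+|T|/2\big)=\delta(F^*)|W|/2.
\end{equation}

\medskip\noindent{\bf Case 1.} $|W|\geq(2+4\xi)D$.

The parts in $W$ are covered by disjoint edges and cycles of $\Gamma$. Take two disjoint halves of order $\lfloor m/2\rfloor$ in each of these parts. Going around each cycle, and treating an edge as a cycle of length two, pair the second half of each part with the first half of the next.

Let $r=c$ if $c<c_1$, and $r=\ell$ otherwise. By Lemmas \ref{reg}$(ii)$ and \ref{known}$(vii)$, we can remove disjoint copies of $K_{r,r}$ from each pair until fewer than $\zeta m$ vertices remain on each side. The copies cover a set $U\subseteq W$ with $|W-U|\leq3\zeta n$.

If $c<c_1$, then $|U|\geq2D$ shows that there are at least $k$ copies of $K_{c,c}$, each with a rich cycle. This is a contradiction. If $c\geq c_1$, then $U$ is covered by disjoint paths of order $2\ell$. By (\ref{star}) and (\ref{eW}),
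\[
e(U)\geq(1-\xi/5)(1+2\xi)D^2-3\zeta n^2\geq(1+\xi)D^2,
\]
contrary to Claim \ref{paths}.

\medskip\noindent{\bf Case 2.} $|W|<(2+4\xi)D$.

By (\ref{star}), $W\neq V(F^*)$, so $I\neq\emptyset$. Hence $(1-\xi/5)D\leq|A|\leq(1+2\xi)D$. Every vertex of $Y$ has at least $(1-\xi)D$ neighbors and at most $3\xi D$ non-neighbors in $A$. Moreover,
\[
n-|Y|\leq|W|-|A|+\xi D/5\leq(1+5\xi)D,
\]
and so $|Y|\geq(1+\eps-5\xi)D$.

Take a maximal matching of $G$ inside $Y$. If it has at most $\eps D/5$ edges, then the unmatched vertices of $Y$ form an independent set whose complement has order at most $(1+5\xi+2\eps/5)D\leq n/2$. Then Lemma \ref{knife}$(i)$ gives $k$ disjoint rich cycles. Thus there is a matching $M$ inside $Y$ with $2a$ edges, where $a=\lfloor\eps D/10\rfloor$. Note that $|Y-V(M)|\geq|A|$.

\medskip\noindent Subcase 1. $c<c_1$.

Choose $A_1\subseteq A$ of order $a$. Apply Lemma \ref{knife}$(ii)$ to $A_1$ and $M$, and Lemma \ref{knife}$(i)$ to $A-A_1$ and $Y-V(M)$. The number of disjoint rich cycles obtained is
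\[
\Big\lfloor\frac{a-3\xi D}{0.9c}\Big\rfloor+\Big\lfloor\frac{(1-\xi)D-a}{c}\Big\rfloor
\geq\frac{D+a/9-5\xi D-2c}{c}\geq k,
\]
a contradiction.

\medskip\noindent Subcase 2. $c\geq c_1$.

Let $N=\lfloor(1-5\xi)D\rfloor$. List the $2a$ edges of $M$ and $N-2a$ vertices of $Y-V(M)$ in any order. Any two vertices of $Y$ have at least $(1-4\xi)D\geq N$ common neighbors in $A$. So we can join consecutive members of the list through distinct vertices of $A$. This gives a path in $G-R$ with $N+2a$ vertices in $Y$ and $N-1$ vertices in $A$. The number of edges spanned by its vertices is at least
\[
(N+2a)(N-1-3\xi D)\geq(1+\eps/5-6\xi)(1-9\xi)D^2\geq(1+\eps/10)D^2.
\]
Cut it into paths of order $2\ell$, discarding fewer than $2\ell$ vertices and hence at most $2\ell n$ edges. This contradicts Claim \ref{paths}, and Theorem \ref{main} is proved. \qed

\section{Conclusion}

Theorem \ref{main} leaves two ranges open. It does not cover the finitely many pairs with $ck<D_0$, because our connecting and sampling arguments need large degree. It also does not cover orders between $2ck$ and $(2+\eps)ck$. There the random grouping in Section 5 has no room: in a $ck$-regular graph of order $2ck$, a random set of $2c$ vertices spans slightly fewer than $c^2$ edges on average. We expect that neither restriction is needed.

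\begin{conj}
Let $c\geq3$ and $k\geq2$. Every graph of order at least $2ck$ and minimum degree at least $ck$ has $k$ vertex-disjoint cycles with at least $c(c-2)$ chords each.
\end{conj}

By Lemma \ref{knife}$(i)$, this holds for all $c$ and $k$ when at least half of the vertices form an independent set, and in particular for bipartite graphs.

\end{document}
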